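# Instability of Self-Assembled Quantum Rings in the Continuum Model of InAs on InP

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The stability of ring-shaped strained islands is analyzed in the small-slope continuum model, without assuming any symmetry of the island. For a wetting film, every stable or metastable island is proved to be thicker at its center of mass than one fifth of its mean thickness. No ring with an open crater at that point is therefore a local minimum of the free energy. This holds for any volume, any anisotropic surface stiffness, and any elastic interaction that is repulsive in all directions. Related bounds are proved for a ring pinned at an opening in the cap layer and, in the isotropic case, for a nonzero contact angle. The bounds contain no material constants and can be tested on a thickness map. Within this model, the InAs/InP rings reported by Raz, Ritter and Bahir cannot be the equilibrium shapes they were taken to be.

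---

A thin cap layer and a short anneal can turn InAs quantum dots on GaAs into rings,[1] which then confine carriers in ring-like states.[2] Raz, Ritter and Bahir found the same transformation on InP.[3] In their samples, dots 75 nm in diameter were capped by 1 nm of InP and became rings measuring 220 nm by 110 nm, about 2.5 nm high.

Two explanations were available at the time. One relies on the different mobilities of indium and gallium.[4] The other, due to Blossey and Lorke, treats the partially capped dot as a droplet subject to a wetting instability.[5] Since their samples contained no gallium, Raz et al. chose the second, and interpreted the rings as equilibrium shapes set by the surface free energies. Later experiments pointed to other factors. InAs/InP rings were obtained without a cap and attributed to As/P exchange,[6] and InAs/GaAs rings were seen to dissolve on longer annealing.[7]

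On the theoretical side, a strain-free droplet on a flat uniform surface is known to have only one type of smooth stationary shape: a spherical cap[8] or, for smooth strictly convex anisotropy, a truncated Wulff shape.[9] These theorems do not cover strain, which is nonlocal and can favor rings. Colin showed that, for islands constrained to a constant height, a ring has lower energy than a disk above a critical stress.[10] The work closest to the present one is that of Shanahan and Spencer,[11] who allowed the height to vary. They found a sequence of axisymmetric stationary shapes, of which the lowest is a dot and the higher ones resemble rings. Such a comparison of energies leaves open whether a ring can be metastable, and it does not address elongated or pinned rings. This letter derives bounds obeyed by every local minimum, whatever its shape, and shows that rings violate them. The work is entirely analytical.

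An island is described by its thickness $h(x)\ge0$ above the wetting layer, with $x\in\mathbb R^2$. The function $h$ is nonzero, has bounded support, and belongs to $H^1$, meaning that $h$ and $\nabla h$ are square integrable. Apart from a term proportional to the volume $V=\int h$, the small-slope free energy[11,12] is

$$E=\tfrac12G(h)-\tfrac12N(h)+w|\Omega|,\qquad G(h)=\int\Gamma(\nabla h)\,d^2x,\qquad N(h)=\int A(k)|\hat h(k)|^2\frac{d^2k}{4\pi^2}.\tag{1}$$

The surface stiffness $\Gamma$ is any positive definite quadratic form. The term $N$ is the elastic relaxation, and $A\ge0$ is even and homogeneous of degree one. We take $A$ to be convex, which is the condition that distant pieces of film repel in every direction. Isotropic elasticity gives $A=\alpha|k|$, with $\alpha$ proportional to the square of the misfit. Finally, $\Omega=\{h>0\}$ is the footprint and $w\ge0$ is the cost per unit area of covering the surface. InAs wets InP, which corresponds to $w=0$. A value $w>0$ describes a surface energy balance shifted toward dewetting, with a nonzero contact angle.

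An island is called *stable* if no island of the same volume, sufficiently close in $H^1$, has lower energy. Metastable islands are thus included. Let $x_c$ and $C$ be the mean and the covariance matrix of the distribution $h/V$, and define

$$H=\int h^2,\qquad \bar h=\frac HV,\qquad X=\frac1H\int\nabla h\cdot C\nabla h,\qquad Y=\frac1H\int\big[(x-x_c)\cdot\nabla h\big]^2 .$$

Here $\bar h$ is the volume-weighted mean thickness. The quantities $\bar h$, $X$ and $Y$ are unchanged when the island is stretched in the plane. Three results will be proved.

**(A) Wetting film.** *If $w=0$, every stable island is continuous and satisfies*

$$X\le\tfrac54,\qquad h(x_c)>\tfrac15\bar h .$$

**(B) Ring pinned at an opening in the cap.** *Let $w=0$, and require all profiles to vanish on the disk $|x|\le a$. Add to $E$ a term $W=\int Uh$, where $U\ge0$ and $U(\eta x)\le\eta^{-3/2}U(x)$ for $\eta\ge1$ and $|x|>a$. Then every stable island of finite energy satisfies $X\le5/4$. If the island lies within a distance $R$ of $x_c$, then $|x_c|>a-R/4$.*

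**(C) Arbitrary contact angle.** *Let $\Gamma$ and $A$ be isotropic, with any $w\ge0$ and $\alpha\ge0$. Every stable island satisfies $Y\le8$. In particular, a ring is unstable if its outer radius is at most 3.27 times its inner radius along every ray from $x_c$. For axisymmetric islands these constants improve to $16/3$ and 4.5.*

The potential in (B) accounts for dot material left in the opening. For isotropic elasticity, a remnant of thickness $h_0\ge0$ produces

$$U(x)=\frac{\alpha}{2\pi}\int_{|y|\le a}\frac{h_0(y)}{|x-y|^3}\,d^2y .$$

This meets the hypothesis for every $h_0$, because $|\eta x-y|^2-\eta|x-y|^2=(\eta-1)(\eta|x|^2-|y|^2)\ge0$.

The proofs of (A) and (B) use the sharp Nash inequalities of Carlen and Loss.[13] In one and two dimensions, respectively, they read

$$\|u\|_2^6\le\frac{27}{16\pi^2}\|u'\|_2^2\|u\|_1^4,\qquad \|h\|_2^4\le\frac{4}{\pi j^2}\|\nabla h\|_2^2\|h\|_1^2,\tag{2}$$

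where $j=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$. We write $Q=G-N$, and use two arguments for the associated symmetric bilinear forms. Angle brackets denote the average over $k$ with probability density $|\hat h|^2/4\pi^2H$, so that $G=H\langle\Gamma\rangle$ and $N=H\langle A\rangle$.

We begin with two properties of the spectrum of any island, stable or not. Fix a unit vector $e$, and let $u_y$ be the restriction of $h$ to the line parallel to $e$ with offset $y$. The component $t=k\cdot e$ has probability density

$$p(t)=\frac1{2\pi H}\int|\hat u_y(t)|^2dy,\qquad \tau_e\equiv p(0)=\frac1{2\pi H}\int\|u_y\|_1^2\,dy .$$

The two properties are

$$\tau_e\langle|t|\rangle\ge\tfrac9{32},\qquad \tau_e\langle t^2\rangle\ge\tfrac7{16}\langle|t|\rangle .\tag{3}$$

They follow by the auxiliary-function method familiar from packing bounds.[14] Since $h\ge0$, the density $p$ is the Fourier transform of a nonnegative autocorrelation function whose integral is $\tau_e$. Every even integrable function $\phi$ therefore satisfies

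$$\langle\phi(t)\rangle\le\tau_e\sup_z\hat\phi(z),\qquad \hat\phi(z)=\int\phi(t)\cos zt\,dt.\tag{4}$$

Take $\phi_1=1-|t|$ for $|t|\le b=4/3$, and $\phi_2=|t|-t^2$ for $|t|\le b=5/4$, each set to zero beyond its cutoff $b$. Each is at least as large as its untruncated expression everywhere. Each changes from positive to negative at $|t|=1$ and has $\int t^2\phi\,dt=0$.

Both transforms are largest at $z=0$. For $0<z\le2\pi/b$, the function $q(t)=(1-\cos zt)/t^2$ decreases on $(0,b]$, so

$$\hat\phi(0)-\hat\phi(z)=\int t^2\phi(t)\,[q(t)-q(1)]\,dt\ge0 .$$

For $z>2\pi/b$, direct integration gives

$$\hat\phi_1(z)=-\frac{2\sin bz}{3z}+\frac{2(1-\cos bz)}{z^2}<0.33<\frac89=\hat\phi_1(0),$$

$$\hat\phi_2(z)=-\frac{5\sin bz}{8z}-\frac{2+3\cos bz}{z^2}+\frac{4\sin bz}{z^3}<0.20<\frac{25}{96}=\hat\phi_2(0).$$

Applying Eq. (4) to $\phi_1(t/L)$ and $L\phi_2(t/L)$, for any $L>0$, yields

$$1-\frac{\langle|t|\rangle}{L}\le\frac89L\tau_e,\qquad \langle|t|\rangle-\frac{\langle t^2\rangle}{L}\le\frac{25}{96}L^2\tau_e .$$

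The choice $L=2\langle|t|\rangle$ in the first inequality proves the first part of Eq. (3). The choice $L=3\langle t^2\rangle/(2\langle|t|\rangle)$ in the second gives $\langle|t|\rangle^3\le\frac{225}{128}\tau_e\langle t^2\rangle^2$.

Next, apply the one-dimensional Nash inequality to each $u_y$, take cube roots, and integrate over $y$ using Hölder's inequality. The result is $1\le\frac{27}4\tau_e^2\langle t^2\rangle$. The product of the last two inequalities is

$$\langle|t|\rangle^3\le\tfrac{6075}{512}\big(\tau_e\langle t^2\rangle\big)^3 .$$

Since $6075/512<(16/7)^3$, the second part of Eq. (3) follows.

We now test a stable island against two deformations, treating (A) and (B) together and setting $U=0$ in case (A). The first deformation is the volume-preserving spreading $\eta^{-2}h(x/\eta)$, with $\eta\ge1$. Its energy is at most

$$\tfrac12\eta^{-4}G-\tfrac12\eta^{-3}N+\eta^{-3/2}W,$$

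with equality at $\eta=1$. Stability requires $N-W\ge4G/3$. With $\lambda=(N-G-W)/H$, this gives

$$\lambda\ge\tfrac13\langle\Gamma\rangle>0,\qquad \langle A\rangle\ge\tfrac43\langle\Gamma\rangle.\tag{5}$$

In case (A), $\eta<1$ is also allowed. Then $N=4G/3$ exactly, and $\lambda=\langle A\rangle/4$.

The second deformation moves material from one side of the island to the other. For smooth $g$ with $\int gh=0$, the profile $(1+\varepsilon g)h$ is admissible for small $\varepsilon$ of either sign. Hence

$$Q(h,gh)+\int Ugh=0,\qquad Q(gh)\ge0.$$

Let $f=\xi\cdot(x-x_c)$ for a vector $\xi$. Taking $g=f^2-\xi\cdot C\xi$ in the first relation and $g=f$ in the second, we obtain

$$Q(h,f^2h)\le-\lambda H\,\xi\cdot C\xi,\qquad Q(fh)\ge0.\tag{6}$$

The difference between these two expressions can be computed exactly. The surface part is $G(fh)-G(h,f^2h)=H\,\Gamma(\xi)$. For the elastic part we use the classical representation of an even, convex, degree-one function on the plane,

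$$A(k)=\int|k\cdot e|\,d\nu(e),$$

where $\nu$ is a finite nonnegative measure on the unit circle. It expresses $N(h)$ as $\int d\nu(e)\int N_1(u_y)\,dy$, with

$$N_1(u)=\frac1{2\pi}\iint\frac{[u(z)-u(z')]^2}{(z-z')^2}\,dz\,dz' .$$

On a line parallel to $e$, expanding the numerators gives

$$N_1(fu)-N_1(u,f^2u)=\frac1{2\pi}\iint u(z)u(z')\frac{[f(z)-f(z')]^2}{(z-z')^2}\,dz\,dz'=\frac{(\xi\cdot e)^2}{2\pi}\|u\|_1^2 .$$

Equation (6) therefore becomes a lower bound on the stiffness:

$$\Gamma(\xi)\ge\lambda\,\xi\cdot C\xi+\int\tau_e\,(\xi\cdot e)^2\,d\nu(e)\qquad\text{for every }\xi.\tag{7}$$

The assumptions on $\Gamma$, $A$ and $U$, and the two deformations above, are preserved by linear changes of coordinates and by rescaling $h$. We may thus take $V=1$ and $C$ equal to the identity, and then move the origin to $x_c$. With $r=|x|$, this gives $\int r^2h=2$, $\bar h=H$ and $X=\langle|k|^2\rangle$.

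Put $\xi=k$ in Eq. (7) and average over the spectrum. By Eqs. (3) and (5),

$$\langle\Gamma\rangle\ge\lambda X+\tfrac7{16}\langle A\rangle\ge\Big(\frac X3+\frac7{12}\Big)\langle\Gamma\rangle .$$

The material constants cancel, leaving $X\le5/4$ in both (A) and (B). The two-dimensional Nash inequality then gives

$$H\le\frac{4X}{\pi j^2}<0.10841,\qquad \|\nabla h\|_2^2=HX<0.1356.\tag{8}$$

To exclude arbitrarily narrow craters in case (A), a third deformation is needed. It is the mixture $(1-\varepsilon)h(x)+\varepsilon h(x-y)$ of the island with a displaced copy, for small $\varepsilon\ge0$. Stability at first order requires

$$\big\langle(1-\cos k\cdot y)(\Gamma-A)\big\rangle\le0.$$

Divide by $|y|^2$ and let $y\to0$ along each coordinate axis. Fatou's lemma applies because $\Gamma-A$ is negative only on a bounded set, and it yields $\langle|k|^2(\Gamma-A)\rangle\le0$. In particular $\langle|k|^4\rangle$ is finite, so $h$ lies in $H^2$ and is continuous.

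Now put $\xi=k$ in Eq. (7), multiply by $|k|^2$, and average. Using $|t|-\tau_et^2\le1/(4\tau_e)$ and then Eq. (3),

$$\lambda\langle|k|^4\rangle\le\int\big\langle|k|^2(|t|-\tau_et^2)\big\rangle\,d\nu\le X\int\frac{d\nu}{4\tau_e}\le\frac{32}9X\,\frac{\langle A\rangle}4 .$$

Since $\lambda=\langle A\rangle/4$, we have $\langle|k|^4\rangle\le40/9$. With Eq. (8),

$$\|\Delta h\|_2=\big(H\langle|k|^4\rangle\big)^{1/2}<0.6942.\tag{9}$$

It remains to show that a profile obeying these bounds has no room for a crater. For $\rho>0$ and $d\ge1/2$, put $s=r^2/\rho^2$ and define

$$\chi=\frac{-\ln s-(1-s)-d(1-s)^2}{4\pi}\quad(s<1),\qquad \chi=0\quad(s\ge1).$$

Both $\chi$ and its gradient vanish at $s=1$. Hence $\Delta\chi=\psi-\delta$, where $\psi=(1+2d-4ds)/(\pi\rho^2)$ for $s<1$ and $\psi=0$ otherwise. The expression $1+2d-4ds$ is negative for $s>1$, so $h\ge0$ and $\int r^2h=2$ imply

$$\int\psi h\ge\frac{1+2d-8d/\rho^2}{\pi\rho^2}.\tag{10}$$

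In case (A), Green's identity gives $h(0)=\int\psi h-\int\chi\,\Delta h$, and elementary integration gives

$$\|\chi\|_2^2=\frac{\rho^2}{16\pi}\Big(\frac56-\frac{13d}{18}+\frac{d^2}5\Big).$$

Choose $d=21/10$ and $\rho^2=50/9$. Then $\int\psi h>0.12467$ and $\|\chi\|_2<0.14819$. By Eqs. (8) and (9),

$$h(0)>0.12467-0.14819\times0.6942>0.0217>H/5 .$$

This proves (A).

In case (B), suppose that $h$ vanishes for $r<1/4$ in the normalized coordinates. Then $\int\psi h=-\int_{r>1/4}\nabla\chi\cdot\nabla h$. Choose $d=4$ and $\rho^2=64/9$, so that $r=1/4$ corresponds to $s_0=9/1024$. Equation (10) gives $\int\psi h\ge81/(128\pi)>0.2014$, while

$$4\pi\int_{r>1/4}|\nabla\chi|^2=\int_{s_0}^1(1-9s+8s^2)^2\,\frac{ds}s\le\ln\frac1{s_0}-\frac32+18s_0<3.4 .$$

The Cauchy–Schwarz inequality gives $\|\nabla h\|_2^2>4\pi(0.2014)^2/3.4>0.149$, contradicting Eq. (8).

In the original coordinates, the island therefore has material inside the ellipse $(x-x_c)\cdot C^{-1}(x-x_c)<1/16$. The eigenvalues of $C$ are at most $R^2$, so this ellipse lies within $R/4$ of $x_c$. It cannot be contained in the opening, and so $|x_c|+R/4>a$. This proves (B).

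A nonzero contact angle calls for deformations that also change the local width of the footprint. We use conformal maps centered at $x_c$, in the spirit of Hersch,[15] and eliminate $w$ by an identity of Pohozaev type.[16] Divide the energy by the stiffness, so that $\Gamma(k)=|k|^2$, and put $x_c=0$.

Let $\mu=Q(h)/V$. Any family $h_\varepsilon$, of volume $V_\varepsilon$, can be restored to volume $V$ by multiplication by a constant. This leaves its footprint unchanged and changes its energy by $-\mu(V_\varepsilon-V)+O(\varepsilon|V_\varepsilon-V|)$. Thus $E-\mu V$ is stationary at a stable island, and its second variation is nonnegative whenever $V_\varepsilon-V=O(\varepsilon^2)$. In particular,

$$Q(h,r^2h)=\mu\int r^2h,\qquad Q(x_ih)\ge0.\tag{11}$$

Put $T=\int r^2|\nabla h|^2$ and $n=\sum_iN(x_ih)$. Integration by parts gives $\sum_iG(x_ih)=T$ and $G(h,r^2h)=T-2H$. Equation (11) then shows that $n\le T$.

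For the elastic terms, use polar coordinates $(\kappa,\theta)$ in the $k$ plane and set $v=\sqrt{\alpha\kappa}\,\hat h/2\pi$. Norms and inner products of $v$ refer to the measure $d\kappa\,d\theta/\kappa$, for which $D=\kappa\partial_\kappa$ is anti-Hermitian. Define $m=\|v\|^2/2$ and $Z=\|\partial_\theta v\|^2$. On $\hat h$, multiplication by $r^2$ acts as $-\kappa^{-2}(D^2+\partial_\theta^2)$, and $-x\cdot\nabla$ acts as $D+2$. Passing from $\hat h$ to $v$ replaces $D$ by $D-\frac12$. With $P=-(D-\frac12)^2-\partial_\theta^2$, we find

$$\begin{aligned}
n&=\|Dv\|^2+\tfrac12m+Z,\\
N(h,r^2h)&=\mathrm{Re}\,(v,Pv)=n-m,\\
-N(h,r^2x\cdot\nabla h)&=\mathrm{Re}\,\big(v,P(D+\tfrac32)v\big)=\tfrac12\|Dv\|^2-\tfrac34m+\tfrac32Z=\tfrac12n-m+Z .
\end{aligned}\tag{12}$$

These identities hold for smooth $h$ and extend by continuity to $H^1$ functions of bounded support. They imply

$$Z\le n\le T,\qquad \mu\int r^2h=T-2H-n+m.\tag{13}$$

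First carry the profile along the map $x\mapsto x+\varepsilon r^2x$, cut off far from the island. The displacement field has divergence $4r^2$, and the first-order change of $h$ is $-r^2x\cdot\nabla h$. Stationarity of $E-\mu V$ reads

$$T-2\int(x\cdot\nabla h)^2-\big(\tfrac12n-m+Z\big)+4w\int_\Omega r^2-4\mu\int r^2h=0 .$$

Since $\int(x\cdot\nabla h)^2\le T$, Eq. (13) gives

$$4w\int_\Omega r^2\le5T-8H-\tfrac72n+3m+Z.\tag{14}$$

Next identify the plane with the complex numbers and take $\Phi(z)=z/(1-\varepsilon\bar\xi z)$, with $|\xi|=1$. Its scale factor is

$$J=|\Phi'|=(1-2\varepsilon\,\xi\cdot x+\varepsilon^2r^2)^{-1}.$$

Define $h_\varepsilon$ by $h_\varepsilon\circ\Phi=J^2h$. The form $G$ is conformally invariant. The form $N$ obeys $N(u)=N(J^{1/2}\,u\circ\Phi)$, which is dual to the conformal invariance of the Coulomb energy of a planar charge density.[17] Therefore

$$E(h_\varepsilon)-\mu V_\varepsilon=\tfrac12G(J^2h)-\tfrac12N(J^{5/2}h)+w\int_\Omega J^2-\mu\int J^4h .$$

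Because $x_c=0$, the volume changes only at second order, so the coefficient of $\varepsilon^2$ must be nonnegative. To evaluate it, expand

$$J^\beta=1+2\beta\varepsilon\,\xi\cdot x+\varepsilon^2\big[2\beta(\beta+1)(\xi\cdot x)^2-\beta r^2\big]+O(\varepsilon^3),$$

and average over $\xi$ along the two coordinate axes. The bracket averages to $\beta^2r^2$. For $B=G$ or $N$, the averaged coefficient of $\varepsilon^2$ in $B(J^\beta h)$ is $2\beta^2\big[\sum_iB(x_ih)+B(h,r^2h)\big]$. Stability thus requires

$$0\le(8T-8H)-\Big(\frac{25}2n-\frac{25}4m\Big)+4w\int_\Omega r^2-16(T-2H-n+m).$$

When Eq. (14) is inserted, both $w$ and $n$ drop out:

$$3T\le16H-\tfrac{27}4m+Z.\tag{15}$$

Since $m\ge0$ and $Z\le T$, we obtain $Y\le T/H\le8$. An axisymmetric island has $Z=0$, and hence $Y\le16/3$.

Finally, suppose that along a ray the material is confined to $r_1<r<r_2$. Applying Wirtinger's inequality to $rh$, as a function of $\ln r$, gives

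$$\int(r\partial_rh)^2\,r\,dr\ge\Big[1+\frac{\pi^2}{\ln^2(r_2/r_1)}\Big]\int h^2\,r\,dr .$$

The bracket exceeds 8 when $r_2/r_1\le3.27$, and exceeds $16/3$ when $r_2/r_1\le4.5$. Integration over the rays completes the proof of (C).

Table I sets the bounds beside the exact values for two model profiles of arbitrary elongation. The dot meets all three bounds. The ring violates all three by wide margins, even though its crater reaches the base at only one point.

The results apply directly to the rings of Ref. 3. Their cap is InP, like the substrate, so $w=0$ is the relevant case. By (A), a free ring with an open central crater is unstable at any size and elongation. Pinning at the footprint of the parent dot does not help. For $a=37.5$ nm, (B) requires a centered stable ring to extend more than 150 nm from its center, whereas the observed rings extend 110 nm. Any circular opening at least 55 nm in diameter leads to the same contradiction, whatever remnant it holds. If capping instead produced a nonzero contact angle, a ring surrounding the parent footprint would have $r_2/r_1\le110/37.5<2.94$, and (C) excludes it in the isotropic model.

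These results leave open that a change in surface energies drives material out of the dot, as proposed in Ref. 5. They show that, within Eq. (1), the ring cannot be the end point of that process. A ring that survives annealing must be held by slow kinetics or by physics absent from the model, such as a rim immobilized by As/P exchange.[6]

The model has definite limits. It assumes small slopes, uniform composition, a wetting layer of fixed thickness, and a cap that is flat beneath the ring. It omits the cusps in the surface energy that produce facets, so there is no conflict with the constant-height rings of Ref. 10. For cubic anisotropy of the form $A\propto|k|(1+c\cos4\theta)$, convexity means $|c|\le1/15$. Real III–V crystals may lie somewhat beyond this range, and that case is not covered. Shallow dimples that satisfy the bounds are not excluded.

In conclusion, every stable or metastable island of a strained wetting film described by Eq. (1) covers its own center of mass to more than one fifth of its mean thickness. Rings with an open central crater are thereby excluded as equilibrium shapes, regardless of their symmetry or the strength of the misfit. For the dimensions reported on InP, a ring around the parent dot remains unstable when it is pinned by the cap or, in the isotropic model, given a nonzero contact angle.

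**References**

1. J. M. García et al., Appl. Phys. Lett. **71**, 2014 (1997).
2. A. Lorke et al., Phys. Rev. Lett. **84**, 2223 (2000).
3. T. Raz, D. Ritter and G. Bahir, Appl. Phys. Lett. **82**, 1706 (2003); arXiv:cond-mat/0210631.
4. A. Lorke, R. J. Luyken, J. M. García and P. M. Petroff, Jpn. J. Appl. Phys. **40**, 1857 (2001).
5. R. Blossey and A. Lorke, Phys. Rev. E **65**, 021603 (2002).
6. J. Sormunen et al., Nano Lett. **5**, 1541 (2005).
7. V. Baranwal et al., Phys. Rev. B **80**, 155328 (2009).
8. H. C. Wente, Pacific J. Math. **88**, 387 (1980).
9. X. Jia, G. Wang, C. Xia and X. Zhang, arXiv:2211.02913.
10. J. Colin, EPL **88**, 56002 (2009).
11. L. L. Shanahan and B. J. Spencer, Interfaces Free Bound. **4**, 1 (2002).
12. J. Tersoff and R. M. Tromp, Phys. Rev. Lett. **70**, 2782 (1993).
13. E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213 (1993).
14. H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003).
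15. J. Hersch, C. R. Acad. Sci. Paris A **270**, 1645 (1970).
16. S. I. Pohozaev, Sov. Math. Dokl. **6**, 1408 (1965).
17. E. H. Lieb, Ann. Math. **118**, 349 (1983).

Table I. Stability bounds and exact values for two model profiles. Here $s=(x_1/a_1)^2+(x_2/a_2)^2\le1$, with arbitrary semi-axes $a_1$ and $a_2$.

| | $h(x_c)/\bar h$ | $X$ | $Y$ |
|---|---|---|---|
| Required for stability | $>1/5$ (A) | $\le5/4$ (A, B) | $\le8$ (C) |
| Dot, $h\propto(1-s)^2$ | $5/3$ | $5/6$ | $8/3$ |
| Ring, $h\propto s(1-s)$ | $0$ | $5$ | $16$ |
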